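\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\begin{document}

\begin{center}
{\LARGE Bounce probabilities and their infrared limit\\[3mm]
in loop quantum cosmology}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1em}

\begin{abstract}
Bounces in loop quantum cosmology are usually derived for macroscopic
homogeneous regions. Bojowald has argued that they cease to be generic once
quantization ambiguities and a shrinking averaging volume are taken into
account. Here, this argument is replaced by probabilities. For Hamiltonians
linear in the oriented volume, the probability of crossing zero volume is found
in closed form for an arbitrary holonomy function. Its average over
superselection sectors obeys a sharp lower bound and tends to one half for small
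regions. For the Hamiltonian of Ashtekar, Paw\l owski and Singh, and for a large
class containing it, the bounce probability tends to zero in every generic
sector, at least quadratically in the scalar momentum. The bounce of a small
region can therefore fail without any change of Hamiltonian or kinematical
representation.
\end{abstract}

\section{Introduction}

Loop quantum cosmology replaces the Wheeler--DeWitt equation by a difference
equation in the oriented volume, whose sign is the orientation of a triad. Zero
volume lies in the interior of this configuration space \cite{Sing}. A
collapsing wave packet may be reflected before it gets there, or it may pass to
the other side. Reflection is the familiar bounce. It was found numerically by
Ashtekar, Paw\l owski and Singh (APS) \cite{APS}, established for all states in
one sector of a solvable model \cite{ACS}, and assigned probability one in that
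sector \cite{CraigSingh}.

Bojowald's critique \cite{Critique} disputes the generality of this outcome on
two grounds. First, the Belinskii--Khalatnikov--Lifshitz scenario \cite{BKL}
justifies homogeneous dynamics only in small regions. The averaging volume
$V_0$, and with it the scalar momentum $p_\phi$, should then be reduced during
collapse, a process called infrared renormalization \cite{Infrared}. Secondly,
the solvable models use discrete-series representations of
${\rm sl}(2,\mathbb R)$, which cannot connect the two orientations, while the
continuous series can \cite{NonBouncing}. These arguments use expectation values
and moments. They show that non-bouncing solutions are not excluded in other
representations, but they do not tell us how likely such solutions are. Nor do
they apply to the APS Hamiltonian, which is not an ${\rm sl}(2,\mathbb R)$
generator.

Several other results are closely related. A scattering picture of the bounce
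was developed in \cite{Recall}. Mena Marug\'an, Olmedo and Paw\l owski
\cite{Prescriptions} noted that generic sectors of the APS model connect the two
orientations, with a tunnelling effect that decays exponentially at large
$p_\phi$. Generic sectors have recently been studied numerically in
\cite{Integral}. General holonomy functions lead to several scattering channels,
as shown for unimodular time in \cite{Landscape}, and the dependence of
fluctuations on $V_0$ has been analyzed in \cite{MeleMunch}. To our knowledge,
neither the exact probability for a general holonomy function nor the limit of
small $p_\phi$ in the APS model has been derived.

We work with the flat isotropic model with a free massless scalar, and write
$k=p_\phi/(\sqrt{12\pi G}\,\hbar)$. Our results are as follows.
(i) For Hamiltonians linear in the oriented volume, which include the model of
\cite{Critique} and the principal continuous series, Section~\ref{s:Coin} gives
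the crossing probability for every $k$, every holonomy function and every
sector. Apart from one explicitly characterized case, no state bounces with
certainty.
(ii) If the Hamiltonian has no constant shift on the classical branch, the
sector average of this probability exceeds $1/(1+e^{2\pi k})$. The bound is
sharp, and the average tends to $1/2$ as $k\to0$.
(iii) For Hamiltonians built from the unoriented volume in a factorized
ordering, with arbitrary holonomy function and inverse-volume corrections,
Section~\ref{s:Transparent} shows that the bounce probability is
$ck^2+O(k^3)$ with an explicit $c$. This class contains the APS Hamiltonian in
all its generic sectors.
Section~\ref{s:Run} applies these results to infrared renormalization.

\section{Odds in loop quantum cosmology}
\label{s:Setup}

As in \cite{Critique}, let $v$ be the oriented volume per coordinate volume,
$V=V_0|v|$, ${\cal H}$ the Hubble parameter, and $\mu$ the holonomy length. The
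dimensionless variables
\begin{equation}
 \nu=\frac{V_0v}{4\pi\ell_{\rm P}^2\mu}\quad,\quad b=\mu{\cal H}
\end{equation}
are canonical, and the classical Friedmann equation reads
\begin{equation}\label{k}
 k=|\nu b|=\frac{V|{\cal H}|}{4\pi\ell_{\rm P}^2}\,.
\end{equation}
We use the internal time $\tau=\pm\sqrt{12\pi G}\,\phi$, oriented such that
collapse comes first. Neither $V_0$ nor $\mu$ appears in the Hamiltonians below.
The averaging volume enters only through the state, because $k$ is proportional
to $V_0$. (If holonomies depend on $|p|^xc$ with an exponent $x<1$ other than
$-1/2$, as in \cite{Critique}, then $\nu\propto{\rm sgn}(p)|p|^{1-x}$, and $k$ is
to be multiplied by $3/(2-2x)$. Our formulas are otherwise unchanged.)

The holonomy $e^{ib}$ raises $\nu$ by one. The kinematical Hilbert space
therefore splits into superselection sectors $\ell^2(\epsilon+\mathbb Z)$. In
each of them we may use
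\begin{equation}
 \psi(b)=\frac{1}{\sqrt{2\pi}}\sum_\nu\psi_\nu e^{i\nu b}\quad,\quad
 \psi(b+2\pi)=e^{2\pi i\epsilon}\psi(b)\quad,\quad
 \nu=-i\frac{{\rm d}}{{\rm d}b}\,.
\end{equation}
A {\em holonomy function} is a real, smooth, $2\pi$-periodic function $f$ with
only simple zeros, such that $f(0)=0$ and $f'(0)=1$. It replaces $b$ in
(\ref{k}), the usual choice being $f=\sin$. We consider quantizations of both
$\nu f(b)$ and $|\nu|f(b)$.

The physical Hamiltonian is the absolute value of such an operator. We evolve
with the operator itself and call its spectral parameter $k$. The two evolutions
agree on states with $k>0$.

A {\em collapsing state} is a normalized solution that concentrates on $\nu>0$
and on the classical branch $b=0$ as $\tau\to-\infty$. Its bounce and crossing
probabilities are
\begin{equation}
 P_{\rm bounce}=\lim_{\tau\to\infty}\sum_{\nu>0}|\psi_\nu(\tau)|^2\quad,\quad
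 P_{\rm cross}=\lim_{\tau\to\infty}\sum_{\nu<0}|\psi_\nu(\tau)|^2\,.
\end{equation}
This is the probabilistic version of the criterion in
\cite{Critique,NonBouncing}, where a solution fails to bounce if its oriented
volume goes through zero. The unoriented volume grows again in both outcomes.
Lower bounds on $\langle|\nu|\rangle$ and upper bounds on the density are
therefore compatible with everything that follows.

\section{Loop quantum coin toss}
\label{s:Coin}

The general symmetric Hamiltonian linear in the oriented volume is
\begin{equation}\label{H}
 H=\frac12\bigl(f(b)\nu+\nu f(b)\bigr)+U(b)\,,
\end{equation}
where the real, smooth, periodic function $U$ contains ordering ambiguities. We
require invariance under a reversal of orientation, $(\nu,b)\to(-\nu,-b)$, so
that $f$ is odd and $U$ is even. Let $b_*\in(0,\pi]$ be the first positive zero
of $f$, and define
\begin{equation}\label{q}
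 \kappa=-f'(b_*)>0\quad,\quad q_0=k-U(0)\quad,\quad
 q_1=\frac{k-U(b_*)}{\kappa}\,.
\end{equation}

\subsection{Transport}

The operator $H=-i(f\partial_b+f'/2)+U$ generates the flow $\dot b=f(b)$, acting
on half-densities with an additional phase. The flow is complete and preserves
smooth wave functions, on which $H$ is therefore essentially self-adjoint. The
points that approach $b=0$ in the past fill the intervals $I=(0,b_*)$ and $-I$.
Collapsing states are thus supported on these two intervals.

On $I\cup(-I)$, define even functions $t(b)$ and $S(b)$ by $t'=1/f$ and
$S'=U/f$, normalized by
\begin{equation}\label{near0}
 t=\ln|b|+O(b)\quad,\quad S=U(0)\ln|b|+O(b)
\end{equation}
near $b=0$. At a small distance $|y|$ from $\pm b_*$ they behave as
\begin{equation}\label{nearstar}
 t=-\frac{\ln|y|}{\kappa}+t_*+O(y)\quad,\quad
 S=-\frac{U(b_*)\ln|y|}{\kappa}+S_*+O(y)
\end{equation}
with constants $t_*$ and $S_*$. The general solution of
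$i\partial_\tau\psi=H\psi$ supported on these intervals is
\begin{equation}\label{Sol}
 \psi(\tau,b)=|f(b)|^{-1/2}e^{-iS(b)}u_\pm(t(b)-\tau)
 \quad\mbox{for }b\in\pm I\,,
\end{equation}
with $\|\psi\|^2=\|u_+\|^2+\|u_-\|^2$. Since $H$ acts on $u_\pm$ as
$-i\partial_t$, the amplitudes in
$u_\pm(t)=(2\pi)^{-1/2}\int\tilde u_\pm(k)e^{ikt}{\rm d}k$ give its spectral
decomposition.

We will compute the limits of $\sum_{\nu<0}|\psi_\nu(\tau)|^2$ as
$\tau\to\pm\infty$. This sum is continuous in the state, uniformly in $\tau$. It
is therefore sufficient to consider smooth $u_\pm$ of compact support.

\subsection{Orientation at a fixed point}

At early and late times, (\ref{Sol}) is squeezed into zeros of $f$. Consider a
packet $\lambda^{1/2}\Phi(\lambda(b-\beta))$ with
$\Phi\in C_c^\infty(\mathbb R\setminus\{0\})$ and large $\lambda$. Its
coefficients are
\begin{equation}\label{Coeff}
 \psi_\nu=e^{-i\nu\beta}\lambda^{-1/2}\widehat\Phi(\nu/\lambda)\quad,\quad
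 \widehat\Phi(\xi)=\frac1{\sqrt{2\pi}}\int e^{-i\xi y}\Phi(y){\rm d}y\,.
\end{equation}
The probability of $\nu<0$ is a Riemann sum, which tends to
$\int_{-\infty}^0|\widehat\Phi|^2{\rm d}\xi$ as $\lambda\to\infty$. The
probability of any bounded range of $\nu$ tends to zero.

To evaluate the integral, we use the Mellin decomposition
\begin{equation}
 \Phi(y)=\frac1{\sqrt{2\pi}}\int\alpha_\pm(q)|y|^{-1/2+iq}{\rm d}q
 \quad\mbox{for }\pm y>0\,.
\end{equation}
For $\xi<0$, Euler's integral gives
\begin{equation}
 \int_0^\infty y^{-1/2+iq}e^{\mp i\xi y}{\rm d}y
 =\Gamma({\textstyle\frac12}+iq)\,|\xi|^{-1/2-iq}e^{\pm(i\pi/4-\pi q/2)}
\end{equation}
as an Abel limit. With $|\Gamma(\frac12+iq)|^2=\pi/\cosh\pi q$ and Plancherel's
theorem in $\ln|\xi|$, we obtain
\begin{equation}\label{Local}
 \int_{-\infty}^0|\widehat\Phi|^2{\rm d}\xi
 =\int\left|\sqrt{n(q)}\,\alpha_+(q)-i\sqrt{1-n(q)}\,\alpha_-(q)\right|^2
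 {\rm d}q\quad,\quad n(q)=\frac1{1+e^{2\pi q}}\,.
\end{equation}
This local calculation is well known from the parabolic barrier
\cite{Kemble,BalazsVoros} and the Unruh effect \cite{Unruh}. We now apply it at
both ends of the flow, writing $n_j=n(q_j)$.

\subsection{The crossing probability}

For $\tau\to-\infty$, (\ref{near0}) shows that (\ref{Sol}) differs by a vector of
vanishing norm from
\begin{equation}
 \frac1{\sqrt{2\pi}}\int\tilde u_\pm(k)e^{-ik\tau}|b|^{-1/2+iq_0}{\rm d}k\,.
\end{equation}
Up to an overall phase, this is a packet at $\beta=0$ with $\lambda=e^{-\tau}$
and $\alpha_\pm(q_0)=\tilde u_\pm(k)$. By (\ref{Local}), the initial probability
of $\nu<0$ vanishes if and only if
\begin{equation}\label{In}
 \tilde u_+=\sqrt{1-n_0}\,a\quad,\quad \tilde u_-=-i\sqrt{n_0}\,a
\end{equation}
for some $a(k)$. Collapsing states are thus in one-to-one correspondence with
normalized amplitudes $a\in L^2(\mathbb R)$. Each of them has a component on both
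sides of $b=0$.

For $\tau\to\infty$, (\ref{nearstar}) gives two packets with
$\lambda=e^{\kappa\tau}$ and a common overall phase. The one from $I$ lies to the
left of $b_*$, and we call its profile $\Phi_-$. The one from $-I$ lies to the
right of $-b_*$ and has a profile $\Phi_+$. Their only non-zero Mellin amplitudes
are
\begin{equation}
 \alpha_\mp(-q_1)=\sqrt\kappa\,e^{i(kt_*-S_*)}\tilde u_\pm(k)\,.
\end{equation}
According to (\ref{Coeff}), up to an error that vanishes in $\ell^2$,
\begin{equation}
 |\psi_\nu|=\lambda^{-1/2}\left|\widehat\Phi_-(\nu/\lambda)
 +e^{2i\nu b_*}\widehat\Phi_+(\nu/\lambda)\right|\,.
\end{equation}
If $b_*<\pi$, then $e^{2ib_*}\neq1$, and summation by parts shows that the
interference term contributes $O(1/\lambda)$ to the sum over $\nu<0$. If
$b_*=\pi$, the relative phase is the constant $e^{2\pi i\epsilon}$, and we can
apply (\ref{Local}) to $\Phi_-+e^{2\pi i\epsilon}\Phi_+$.

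Using $n(-q_1)=1-n_1$ and ${\rm d}k=\kappa\,{\rm d}q_1$, the late-time
probability of $\nu<0$ is the $k$-integral of
\[
 n_1|\tilde u_+|^2+(1-n_1)|\tilde u_-|^2\quad\mbox{or}\quad
 \left|\sqrt{1-n_1}\,e^{2\pi i\epsilon}\tilde u_-
 -i\sqrt{n_1}\,\tilde u_+\right|^2\,,
\]
respectively. We insert (\ref{In}) and set $\delta=1$ if $b_*=\pi$ and $\delta=0$
otherwise. The integrand becomes $|a|^2$ times
\begin{equation}
 n_0(1-n_1)+n_1(1-n_0)
 +2\delta\sqrt{n_0(1-n_0)n_1(1-n_1)}\,\cos2\pi\epsilon\,.
\end{equation}
With $n(q)=e^{-\pi q}/(2\cosh\pi q)$, we have proved the following result.

\begin{theorem}\label{t:Exact}
Let $f$ be an odd holonomy function and $U$ even. Every collapsing state of
(\ref{H}) in the sector $\epsilon$ has
$P_{\rm cross}=1-P_{\rm bounce}=\int T_\epsilon(k)|a(k)|^2{\rm d}k$, where
\begin{equation}\label{T}
 T_\epsilon(k)=\frac{\cosh\pi(q_0-q_1)+\delta\cos2\pi\epsilon}
 {2\cosh\pi q_0\,\cosh\pi q_1}\,.
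\end{equation}
\end{theorem}

\subsection{Ambiguities under control}

The two free functions in (\ref{H}) enter (\ref{T}) only through $\kappa$,
$U(0)$, $U(b_*)$ and $\delta$. The numerator vanishes only if $\delta=1$,
$\epsilon=1/2$ and $q_0=q_1$. The last equation holds either for all $k$ or for
at most one value. Moreover, the average over $\epsilon\in[0,1)$ is
\begin{equation}\label{Tbar}
 \overline T(k)=\frac12\left(1-\tanh\pi q_0\,\tanh\pi q_1\right)\,,
\end{equation}
and $|\tanh\pi q_1|<1$. These observations imply:

\begin{corollary}\label{c:Bound}
(a) If $b_*=\pi$, $\kappa=1$, $U(\pi)=U(0)$ and $\epsilon=1/2$, every collapsing
state bounces with certainty. In all other cases, none does.

(b) If $U(0)=0$, then for all $k>0$, all $f$ and all $U$,
\begin{equation}\label{Bound}
 \overline T(k)>\frac1{1+e^{2\pi k}}\quad\mbox{and}\quad
 \lim_{k\to0}\overline T(k)=\frac12\,.
\end{equation}
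The inequality also holds for $T_\epsilon(k)$ itself whenever
$\cos2\pi\epsilon\geq0$, that is, in half of all sectors.
\end{corollary}

The condition $U(0)=0$ means that $p_\phi$ has no constant shift on the classical
branch. Without it, the lower bound is $1/(1+e^{2\pi|q_0|})$. The bound is sharp.
To see this, take $U=0$ and
\begin{equation}\label{falpha}
 f(b)=\frac{\sin b+\alpha\sin2b}{1+2\alpha}\quad,\quad|\alpha|<\frac12\,,
\end{equation}
for which $b_*=\pi$ and $\kappa=(1-2\alpha)/(1+2\alpha)$. As $\alpha\to1/2$, we
have $q_1\to\infty$, and (\ref{Tbar}) approaches the bound.

Three examples connect Theorem~\ref{t:Exact} with earlier work. First, the
Hamiltonian of \cite{Critique} is ${\rm Im}(\nu e^{ib})$, which equals (\ref{H})
with $f=\sin$, $U=0$ and $\nu$ replaced by $\nu+1/2$. If the original lattice is
$\epsilon_0+\mathbb Z$, then $\epsilon=\epsilon_0+1/2$ and
\begin{equation}\label{TCrit}
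 T(k)=\frac{\sin^2\pi\epsilon_0}{\cosh^2\pi k}\,.
\end{equation}
The discrete-series case identified in \cite{NonBouncing} is the single value
$\epsilon_0=0$.

Secondly, let $f=\sin$ and $U=s\cos b$ with real $s$. Then $H$ is the imaginary
part of $e^{ib}(\nu+\frac12+is)$, a hyperbolic generator in the principal
continuous series of ${\rm sl}(2,\mathbb R)$, and
\begin{equation}
 T_\epsilon(k)=\frac{\cosh2\pi s+\cos2\pi\epsilon}{\cosh2\pi s+\cosh2\pi k}\,.
\end{equation}
For large $|s|$, the crossing probability drops from nearly one to nearly zero at
$k=|s|$. (These two examples could also be extracted from the known
eigenfunctions of hyperbolic generators \cite{BarutPhillips}. No such group
structure is available for general $f$.)

Thirdly, $\alpha=-1/8$ in (\ref{falpha}) removes the cubic error in
$f(b)\approx b$ and gives $\kappa=5/3$. Even in the sector $\epsilon=1/2$, where
the sine function implies a certain bounce, we then have
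\begin{equation}
 T_{1/2}(k)=\frac{\sinh^2(\pi k/5)}{\cosh(\pi k)\cosh(3\pi k/5)}>0
 \quad\mbox{for }k\neq0\,.
\end{equation}

\section{Loop quantum transparency}
\label{s:Transparent}

The Hamiltonians of \cite{APS,ACS} use the unoriented volume. We will see in
Section~\ref{s:APS} that they can be obtained from operators of the form
\begin{equation}\label{Omega}
 \Omega=w^{-1/2}f(b)\,w^{-1/2}\quad,\quad w_\nu>0\quad,\quad
 w_\nu=\frac1{|\nu|}+O(\nu^{-2})\,.
\end{equation}
The sequence $w$ is finite at every lattice point and otherwise arbitrary at
small $|\nu|$, so that it can include inverse-volume corrections. The holonomy
function is arbitrary too. We denote its zeros in $[0,2\pi)$ by
$b_0=0,b_1,\ldots$ and its slopes by $\sigma_j=f'(b_j)$, with $\sigma_0=1$.

We write $f(b)=\sum_mf_me^{imb}$, where the $f_m$ decay faster than any power.
Then $(f\chi)_\nu=\sum_mf_m\chi_{\nu-m}$. We also use $d_\nu=1+|\nu|$, which
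obeys $d_\nu\leq d_{\nu-m}d_m$. Constants $C$ may depend on $f$, $w$ and the
sector, but not on $k$, $\tau$ or the state.

The kernels of $\Omega$ and of $[\Omega,d]$ are bounded by
$Cd_m|f_m|\sqrt{d_\nu d_{\nu-m}}$. Hence $\|\Omega\psi\|\leq C\|d\psi\|$ and
$|\langle\psi,[\Omega,d]\psi\rangle|\leq C\|d^{1/2}\psi\|^2$. By Nelson's
commutator theorem \cite[Theorem X.37]{RS}, these two bounds imply that $\Omega$
is essentially self-adjoint on sequences of finite support.

With $\psi=w^{1/2}\chi$, the eigenvalue equation is
\begin{equation}\label{Eigen}
 (f-kw)\chi=0\,.
\end{equation}
At $k=0$, it is solved by a constant $\chi$, whatever $w$ may be. This solution
extends through zero volume without any reflected wave. A similar mechanism
causes threshold anomalies in one-dimensional scattering \cite{Senn}. Ordinary
perturbation theory in $k$ does not apply here because $w$ is not summable, so we
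first extract its long-range effect.

\subsection{Stationary waves}

Fix $X_\nu$ with $X_\nu-X_{\nu-1}=w_\nu$. It behaves as
${\rm sgn}(\nu)\ln|\nu|$ up to bounded terms. The assumptions on $w$ give
$|w_{\nu-m}-w_\nu|\leq Cd_m^2/d_\nu^2$, and therefore
\begin{equation}
 |X_\nu-X_{\nu-m}|\leq C\frac{d_m^2}{d_\nu}\quad,\quad
 |X_\nu-X_{\nu-m}-mw_\nu|\leq C\frac{d_m^3}{d_\nu^2}\,.
\end{equation}
For $|k|\leq1$, define the approximate solutions
\begin{equation}
 e_j(\nu)=\exp\left(-i\nu b_j-ikX_\nu/\sigma_j\right)\,.
\end{equation}
We expand $e_j(\nu-m)/e_j(\nu)$ in $k$ and use $\sum_mf_me^{imb_j}=0$ and
$\sum_mimf_me^{imb_j}=\sigma_j$. The residual $r_j=(f-kw)e_j$ is then
\begin{equation}\label{Res}
 r_j(\nu)=e_j(\nu)\left(k\ell_j(\nu)+O(k^2d_\nu^{-2})\right)\,,
\end{equation}
where
\begin{equation}\label{ell}
 \ell_j(\nu)=\frac{i}{\sigma_j}\sum_mf_me^{imb_j}(X_\nu-X_{\nu-m})-w_\nu
 =O(d_\nu^{-2})\,.
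\end{equation}

Next we construct an approximate outgoing Green function. The wave
$e^{-ik\tau}e_j$ moves according to $X=-\sigma_j\tau+{\rm const}$. Accordingly,
let $\theta_j$ be the characteristic function of $(-\infty,0)$ if $\sigma_j>0$,
and of $[0,\infty)$ if $\sigma_j<0$. Summing a geometric series shows that $f$
maps the sequence $\theta_j(m)e^{-imb_j}$, $m\in\mathbb Z$, to the Fourier
coefficients of the smooth function
\begin{equation}
 g_j(b)=\frac{{\rm sgn}(\sigma_j)f(b)}{e^{i(b-b_j)}-1}\,.
\end{equation}
This function equals $-i|\sigma_j|$ at $b_j$ and vanishes at all other zeros of
$f$. Therefore, $(1-i\sum_jg_j/|\sigma_j|)/f$ is smooth, and its Fourier
coefficients $\rho(m)$ decay rapidly. Define
\begin{equation}
 {\cal G}(\nu,\nu')=\sum_j\frac{i}{|\sigma_j|}\theta_j(\nu-\nu')
 e_j(\nu)\overline{e_j(\nu')}+\rho(\nu-\nu')\quad,\quad
 E=(f-kw){\cal G}-1\,.
\end{equation}
By construction, $E=0$ at $k=0$.

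For non-zero $k$, the kernel of $E$ has three kinds of contributions. Moving
$f-kw$ past $\theta_j$ produces $r_j(\nu)$, which is $O(|k|d_\nu^{-2})$. The term
$-kw\rho$ is $O(|k|d_{\nu-\nu'}^{-3})$. Finally, the commutator of $f$ with
$\theta_j$ is
\[
 \sum_mf_m\bigl(\theta_j(\nu-m-\nu')-\theta_j(\nu-\nu')\bigr)
 e_j(\nu-m)\overline{e_j(\nu')}\,.
\]
A term in this sum is non-zero only if $|\nu-\nu'|\leq|m|$ and
$|\nu-m-\nu'|\leq|m|$. Since $w$ is bounded, such a term differs from its value
at $k=0$ by at most $C|k||mf_m|$. Altogether,
\begin{equation}\label{E}
 |E(\nu,\nu')|\leq C|k|\left(d_\nu^{-2}+d_{\nu-\nu'}^{-3}\right)\,.
\end{equation}

On the Banach space with norm $\|h\|_*=\sum_\nu d_\nu^{1/2}|h_\nu|$, (\ref{E})
gives $\|E\|\leq C|k|$, and (\ref{Res}) gives $\|r_0\|_*\leq C|k|$. Choose
$k_0\in(0,1]$ such that $\|E\|\leq1/2$ for $|k|\leq k_0$. Then
\begin{equation}
 \chi_k=e_0-{\cal G}h\quad\mbox{with}\quad h=(1+E)^{-1}r_0
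\end{equation}
is an exact bounded solution of (\ref{Eigen}), pointwise continuous in $k$. It
satisfies $\|h\|_*\leq C|k|$ and $\|h-r_0\|_*\leq Ck^2$.

The functions $\theta_j(\nu-\nu')$ and $\theta_j(\nu)$ can differ only if
$|\nu'|\geq|\nu|$. The weight in $\|\cdot\|_*$ therefore implies
\begin{equation}\label{Asym}
 \chi_k(\nu)=e_0(\nu)-\sum_j\frac{iA_j}{|\sigma_j|}\theta_j(\nu)e_j(\nu)
 +O(|k|d_\nu^{-1/2})\quad,\quad
 A_j(k)=\sum_\nu\overline{e_j(\nu)}h_\nu=O(k)\,.
\end{equation}

For $j\neq0$ we can compute the leading term of $A_j$. Since $X_\nu$ grows only
logarithmically, (\ref{Res}) gives
$A_j=k\sum_\nu e^{i\nu b_j}\ell_0(\nu)+O(k^2)$. The sequence $w$ has bounded
variation and tends to zero, so that
\begin{equation}
 \widehat w(b_j)=\sum_\nu e^{i\nu b_j}w_\nu
\end{equation}
converges, with uniformly bounded partial sums. It follows that
\begin{equation}
 \sum_\nu e^{i\nu b_j}(X_\nu-X_{\nu-m})
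 =\frac{1-e^{imb_j}}{1-e^{ib_j}}\,\widehat w(b_j)\,,
\end{equation}
with partial sums bounded by $C|m|$. We may thus multiply by $f_m$ and sum over
$m$. The result is proportional to $f(0)-f(b_j)=0$. Only the last term in
(\ref{ell}) survives, and
\begin{equation}\label{A}
 A_j(k)=-k\,\widehat w(b_j)+O(k^2)\,.
\end{equation}

\subsection{Wave packets}

Let $a\in L^2$ be supported in $[-k_0,k_0]$, and define
\begin{equation}\label{Packet}
 \psi_\nu(\tau)=\sqrt{\frac{w_\nu}{2\pi}}\int a(k)e^{-ik\tau}\chi_k(\nu){\rm d}k
 \quad,\quad F(t)=\frac1{\sqrt{2\pi}}\int a(k)e^{-ikt}{\rm d}k\,.
\end{equation}
Let $F_j$ be defined like $F$, with $a$ replaced by $-iA_ja/|\sigma_j|$. Then
(\ref{Asym}) gives
\begin{equation}\label{Channels}
 \psi_\nu(\tau)=\sqrt{w_\nu}\left(F(X_\nu+\tau)
 +\sum_j\theta_j(\nu)e^{-i\nu b_j}F_j(X_\nu/\sigma_j+\tau)\right)+z_\nu(\tau)
\end{equation}
with $|z_\nu(\tau)|\leq C\|ka\|/d_\nu$. Each $z_\nu(\tau)$ tends to zero as
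$\tau\to\pm\infty$ by the Riemann--Lebesgue lemma. Dominated convergence then
implies $\|z(\tau)\|\to0$.

The other terms are controlled by the elementary inequality
\begin{equation}\label{Riemann}
 \left|w_\nu Z(X_\nu)-\int_{X_{\nu-1}}^{X_\nu}Z\,{\rm d}X\right|
 \leq w_\nu\int_{X_{\nu-1}}^{X_\nu}|Z'|\,{\rm d}X\,,
\end{equation}
applied to products $Z$ of two profiles. It has three consequences.
\begin{itemize}
\item The $\ell^2$-norm of the term containing $F_j$ is at most
 $C(\|F_j\|+\|F_j'\|)$, uniformly in $\tau$. The same holds for $F$.
\item As $\tau\to\pm\infty$, the profiles leave every bounded interval, while
 $w_\nu\to0$ at large $|\nu|$. The sum of the errors in (\ref{Riemann}) thus
 tends to zero, and sums may be replaced by integrals.
\item Interference terms between different zeros of $f$ tend to zero. They have
 the form $\sum_{\nu>0}e^{i\nu\beta}w_\nu Z(X_\nu)$ with $e^{i\beta}\neq1$, or
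 the same form on $\nu<0$. Summation by parts bounds them by a boundary term,
 $\sum|w_\nu-w_{\nu-1}||Z(X_\nu)|$, and the summed right-hand side of
 (\ref{Riemann}). All three vanish in the limit.
\end{itemize}

By the first property, $a\mapsto\psi(\tau)$ is a bounded map into $\ell^2$.
Equation (\ref{Eigen}) shows that $\Omega\psi$ is the packet with amplitude $ka$.
Essential self-adjointness then implies $\psi(\tau)=e^{-i\tau\Omega}\psi(0)$, and
$k$ is the spectral parameter of $\Omega$.

As $\tau\to-\infty$, each $F_j$ moves out of the support of $\theta_j$.
Therefore,
\begin{equation}\label{Past}
 \left\|\psi(\tau)-\sqrt w\,F(X+\tau)\right\|\to0
\end{equation}
and $\|\psi\|=\|a\|$. Since $X\approx\ln\nu+{\rm const}$ at large positive $\nu$,
this is a collapsing Wheeler--DeWitt packet. We call any solution obeying
(\ref{Past}) the collapsing state with amplitude $a$. It is unique by unitarity.

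As $\tau\to\infty$, only the terms with $\sigma_j<0$ remain on $\nu>0$. Their
squared norms tend to $|\sigma_j|\|F_j\|^2$, so that
\begin{equation}
 P_{\rm bounce}=\int R(k)|a(k)|^2{\rm d}k\quad,\quad
 R(k)=\sum_{j:\,\sigma_j<0}\frac{|A_j(k)|^2}{|\sigma_j|}\,.
\end{equation}
At finite times, $A_j=O(k)$ shows that the norm in (\ref{Past}) never exceeds
$C\|ka\|$.

The last bound does not require a restriction on the support of $a$. If
$\langle k^2\rangle=\|ka\|^2$ is finite, write $a=a_<+a_>$, split at $|k|=k_0$.
Subtracting the solution with amplitude $a_<$ leaves a solution of norm
$\|a_>\|\leq\|ka\|/k_0$. The profile belonging to $a_>$ has $\ell^2$-norm at most
$C\|ka\|$ by (\ref{Riemann}). Finally, the packet $\sqrt w\,F(X+\tau)$ leaves
$\nu>0$ as $\tau\to\infty$. Together with (\ref{A}), this proves our second
result.

\begin{theorem}\label{t:Transparent}
For every operator (\ref{Omega}) there are constants $k_0>0$ and $C$ with the
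following properties.

(a) For each normalized amplitude $a$ supported in $|k|\leq k_0$, the collapsing
state exists, and $P_{\rm bounce}=\int R(k)|a(k)|^2{\rm d}k$ with
\begin{equation}\label{R}
 R(k)=k^2\sum_{j:\,f'(b_j)<0}\frac{|\widehat w(b_j)|^2}{|f'(b_j)|}+O(|k|^3)\,.
\end{equation}

(b) Every collapsing state with finite $\langle k^2\rangle$ satisfies
\begin{equation}\label{Uniform}
 \sup_\tau\left\|\psi(\tau)-\sqrt w\,F(X+\tau)\right\|^2
 \leq C\langle k^2\rangle\quad,\quad
 \limsup_{\tau\to\infty}\sum_{\nu>0}|\psi_\nu(\tau)|^2\leq C\langle k^2\rangle\,.
\end{equation}
\end{theorem}

The first inequality describes the entire evolution. A state of small momentum is
carried rigidly through zero volume, up to an error that vanishes with
$\langle k^2\rangle$.

\subsection{The standard Hamiltonians}
\label{s:APS}

The APS constraint, Eqs.~(2.32)--(2.35) of \cite{APS}, is
$\partial_\phi^2\Psi=-\Theta\Psi$. Their volume label equals $2\nu$, so that
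$\Theta$ acts on a lattice $\nu\in\epsilon+2\mathbb Z$. It has the form
$\Theta=B^{-1}(\sin b){\cal A}(\sin b)$, where
\begin{align}
 B(\nu)&=\frac{27K}{4}|\nu|\left||2\nu+1|^{1/3}-|2\nu-1|^{1/3}\right|^3\,,\\
 {\cal A}(\nu)&=3\pi KG\,|\nu|\,\bigl||2\nu+1|-|2\nu-1|\bigr|
\end{align}
and $K$ is a numerical constant. The inner product has the weight $B$. The
generic sectors of \cite{APS,Prescriptions} are those with
$\epsilon\notin\mathbb Z$. In these sectors, define
\begin{equation}\label{wAPS}
 w_\nu=\left\{\begin{array}{cl}
 2B(\nu)/K&\mbox{for }\nu\in\epsilon+2\mathbb Z\\[1mm]
 6\pi KG/{\cal A}(\nu)&\mbox{for }\nu\in\epsilon+1+2\mathbb Z\,.
 \end{array}\right.
\end{equation}
This sequence is positive and finite, and $w_\nu=1/|\nu|+O(\nu^{-2})$. With
$f=\sin$, we have
\begin{equation}
 B^{1/2}\,\Theta\,B^{-1/2}=12\pi G\,\Omega^2\quad\mbox{on }
 \ell^2(\epsilon+2\mathbb Z)\,.
\end{equation}
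Since $\Theta$ is essentially self-adjoint \cite{SelfAdjoint}, positive-frequency
evolution is generated by $|\Omega|$. The solvable model of \cite{ACS}, written
as $(|\nu|^{1/2}\sin b\,|\nu|^{1/2})^2$ in \cite{NonBouncing}, has the same form
with $w_\nu=1/|\nu|$.\footnote{On generic lattices we mean this operator product.
The coefficients listed for the solvable model in \cite{Prescriptions} differ
from it in one diagonal entry, at $|\nu|<1$. We make no statement about that
variant.}

It remains to restrict our solutions to every second site. The operator
$\Pi=(-1)^{\nu-\epsilon}$ anticommutes with $\Omega$. If $a$ is supported on
$k>0$, then $\psi$ and $\Pi\psi$ lie in opposite spectral subspaces of $\Omega$.
Hence $\Psi(\tau)=(\psi(\tau)+\Pi\psi(\tau))/\sqrt2$ is normalized, is supported
on $\epsilon+2\mathbb Z$, and evolves with $|\Omega|$. Its probability on $\nu>0$
is
\begin{equation}
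 \sum_{\nu>0}|\psi_\nu|^2+\sum_{\nu>0}(-1)^{\nu-\epsilon}|\psi_\nu|^2\,.
\end{equation}
In each of the limits $\tau\to\pm\infty$, only one term of (\ref{Channels})
survives on $\nu>0$. The alternating sum therefore tends to zero, like the
interference terms above. The only zero of $\sin b$ with negative slope is $\pi$,
and we arrive at:

\begin{corollary}\label{c:APS}
In every generic sector of the APS model, and of the solvable model, the bounce
probability at small positive $k$ is
\begin{equation}\label{RAPS}
 R(k)=k^2\left(\sum_{m\in\mathbb Z}(-1)^mw_{\epsilon+m}\right)^2+O(k^3)\,,
\end{equation}
with $w$ given by (\ref{wAPS}) or by $1/|\nu|$, respectively. In particular,
$R(k)\to0$ as $k\to0$.
\end{corollary}

For $w=1/|\nu|$ and $0<\epsilon<1$, the sum equals
$\int_0^1(y^{\epsilon-1}-y^{-\epsilon})(1+y)^{-1}{\rm d}y$. It is non-zero unless
$\epsilon=1/2$, so that the power of $k$ in Theorem~\ref{t:Transparent} cannot be
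improved.

The two outcomes remain distinct if a reversal of orientation is treated as a
gauge transformation, as it is in \cite{APS}. For $0<\epsilon<2$, the reflected
wave returns on the volumes $|\nu|=\epsilon,\epsilon+2,\ldots$ on which it
collapsed. The transmitted wave emerges on
$|\nu|=2-\epsilon,4-\epsilon,\ldots$, which is a different set in every generic
sector.

\section{Running out of bounces}
\label{s:Run}

Reducing the averaging volume by a factor $\eta$ multiplies $k$ by $\eta$. If we
scale the whole distribution, $a_\eta(k)=\eta^{-1/2}a(k/\eta)$, the bounce
probability of Section~\ref{s:Transparent} is $O(\eta^2)$. This scaling of
fluctuations is not essential. By (\ref{Uniform}), the bounce probability tends
to zero for any family of states with $\langle k^2\rangle\to0$. For the same
families, Corollary~\ref{c:Bound} gives a sector-averaged limit of $1/2$.

We may compare these limits with the ordering of Mart\'in-Benito, Mena Marug\'an
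and Olmedo \cite{MMO}, which decouples the two orientations in every sector:
\begin{center}
\begin{tabular}{l|c}
Quantization & $P_{\rm bounce}$ as $k\to0$\\\hline
APS, any generic sector & $0$\\
Model of \cite{Critique}, lattice $\epsilon_0+\mathbb Z$ & $\cos^2\pi\epsilon_0$\\
Any Hamiltonian (\ref{H}) with $U(0)=0$, sector average & $1/2$\\
Ordering of \cite{MMO}, any sector & $1$
\end{tabular}
\end{center}
The first and last prescriptions agree closely for states that are not deep in
the quantum regime \cite{Prescriptions}. In the infrared-renormalized limit they
predict opposite outcomes.

Crossings need not be absent even if the cells remain fairly large. Suppose that
a region with momentum $k$ is divided into $N$ cells of momentum $k/N$. Let each
cell be described by (\ref{H}) with $U(0)=0$ and a uniformly distributed
$\epsilon$. By (\ref{Bound}), the expected number of crossing cells exceeds
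\begin{equation}
 \frac{N}{1+e^{2\pi k/N}}\,,
\end{equation}
whether or not the cells are correlated. This number is large once
$2\pi k/N$ falls well below $\ln N$. For the value $p_\phi\approx10^{126}$ in
Planck units discussed in \cite{Critique}, cells with $k/N=40$ already give more
than $10^{14}$ crossings, although each individual cell is overwhelmingly likely
to bounce.

\section{How generic is the bounce?}

The objections of \cite{Critique} to a generic bounce can now be stated
quantitatively, and in a stronger form.
\begin{itemize}
\item Non-bouncing solutions were shown there to be possible in other
 representations. Equation (\ref{T}) gives their probability for the principal
 series and for an infinite-dimensional family of Hamiltonians without any
 ${\rm sl}(2,\mathbb R)$ structure.
\item A certain bounce was attributed to a special choice of representation.
 Corollary~\ref{c:Bound} identifies all Hamiltonians of the form (\ref{H}) for
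 which the bounce is certain. They require a single sector and a tuned slope of
 the holonomy function.
\item Small regions were expected to tunnel more easily than large ones.
 Corollary~\ref{c:APS} shows that, for the original APS Hamiltonian in every
 generic sector, they do so with a probability that tends to one.
\end{itemize}

These conclusions have a definite scope. They concern flat isotropic models with
a massless scalar as internal time, and the two classes of orderings (\ref{H})
and (\ref{Omega}). Exceptional sectors and the ordering of \cite{MMO} still
bounce. The constants in Theorem~\ref{t:Transparent} depend on the sector. A
crossing is a unitary process, and we have not addressed whether it has a
space-time interpretation, which leads back to the questions about covariance
raised in \cite{Critique}.

Nor have we derived how far $V_0$ must be reduced in an inhomogeneous collapse.
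If $k$ remains large, (\ref{TCrit}) supports the usual bounce with exponential
accuracy. If it becomes small, the outcome is decided by the sector and the
ordering. The size of $V|{\cal H}|/\ell_{\rm P}^2$ for a homogeneous region on
its way to high curvature is therefore the quantity that an inhomogeneous
analysis has to supply.

\end{document}
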